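# Prescribing the ideals of all powers of a maximal eventually different family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every proper ideal containing the finite sets equals $\mathcal I_0(F^n)$, for all $n$ simultaneously, for some maximal eventually different family $F$. This was known under MA($\sigma$-centered). We realize a large class of chains of Borel ideals by closed families, and in particular obtain a closed finitely $\mathcal I_0$-productive family. We also characterize all possible chains $(\mathcal I_0(F^n))_{n\ge1}$ under a weak form of Hechler's conjecture. For chains that are constant from the $n$-th term on, we identify the exact hypothesis needed.

## 1. Introduction

Ideals are on $\omega$, contain $\mathrm{Fin}$, and may be improper. An ideal is *tall* if every infinite set has an infinite subset in it. Put $E(f,g)=\{k:f(k)=g(k)\}$. A family $F\subseteq\omega^\omega$ is *eventually different* (ed) if $E(f,g)$ is finite for distinct $f,g\in F$. It is *med* if it is maximal with this property.

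Say that $F$ *catches* $(h_i)_{i<n}\in(\omega^\omega)^n$ *on* $A\subseteq\omega$ if there are $f_i\in F$ such that $A\cap\bigcap_{i<n}E(h_i,f_i)$ is infinite. Raghavan's ideal of the product family $F^n$ is
$$\mathcal I_0(F^n)=\{A\subseteq\omega:\text{some $n$-tuple is not caught by $F$ on $A$}\}.$$
It is closed under finite unions because witnesses can be glued. An ed family $F$ is maximal iff $\mathcal I_0(F)$ is proper. A med family $F$ is

- *Van Douwen* if $\mathcal I_0(F)=\mathrm{Fin}$;
- *$n$-productive* if $\mathcal I_0(F^n)$ is proper;
- *$n$-$\mathcal I_0$-productive* if $\mathcal I_0(F^n)=\mathcal I_0(F)$.

"Finitely" in place of $n$ means "for all $n$".

A *chain* is a sequence of ideals $I_1\subseteq I_2\subseteq\cdots$ with $I_1$ proper. We write $I_\infty=\bigcup_nI_n$. An ed family $F$ *realizes* the chain if $\mathcal I_0(F^n)=I_n$ for all $n\geq1$. Such a family is automatically maximal.

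### Previous results

Raghavan [R] constructed a Van Douwen family in ZFC and showed that no such family is analytic. Horowitz and Shelah [HS] constructed a Borel med family, and Schrittesser [Sc] a closed one. Schembecker [S1] proved under CH that every proper ideal is $\mathcal I_0(F)$ for some $F$. He asked whether ZFC gives an $F$ for which $\mathcal I_0(F)$ is a maximal ideal.

The best previous results on powers are the two main theorems of Schembecker [S2]:

1. Under MA($\sigma$-centered), every constant chain is realized.
2. For each $n$ there is a closed $n$-productive med family that is not $(n+1)$-productive. There is also a closed finitely productive med family.

That paper asks which chains can occur. It also asks whether there are analytic, Borel or closed $n$-$\mathcal I_0$-productive families for $n>1$, or even finitely $\mathcal I_0$-productive ones.

### New results

**Theorem A (ZFC).** *For every proper ideal $I$ there is a med family $F$ with $\mathcal I_0(F^n)=I$ for all $n\ge1$.*

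This removes the hypothesis from (1) and answers the question from [S1]. It is new even for $n=1$.

For $s\in2^{<\omega}$ let $[s]\subseteq2^\omega$ be the corresponding basic clopen set. Given $\varphi:\omega\to2^\omega$, put $X_s=\varphi^{-1}([s])$. Call an ideal $I$ *$\varphi$-local* if for every $B\notin I$ there is $s$ such that $B\cap X_t\notin I$ for all $t\supseteq s$. The improper ideal is $\varphi$-local. If $\varphi$ injectively enumerates a dense subset of $2^\omega$, then so is
$$\mathrm{NWD}=\{A:\varphi[A]\text{ is nowhere dense}\}.$$

**Theorem B (ZFC).** *For every $\varphi:\omega\to2^\omega$, every chain of Borel $\varphi$-local ideals is realized by a closed med family.*

The following corollary strengthens (2) and answers the definability question positively.

**Corollary.**

(a) *There is a closed finitely $\mathcal I_0$-productive med family $F$, with $\mathcal I_0(F^n)=\mathrm{NWD}$ for all $n$.*

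(b) *For each $n$ there is a closed $n$-$\mathcal I_0$-productive med family that is not $(n+1)$-productive.*

(c) *For every chain $(J_n)$ of Borel ideals, the chain of Fubini products $(\mathrm{NWD}\otimes J_n)$ is realized by a closed family. In particular, every set of positive integers equals $\{n:\mathcal I_0(F^n)\ne\mathcal I_0(F^{n+1})\}$ for some closed finitely productive $F$.*

(d) *Every proper Borel ideal is contained in $\mathcal I_0(F)$ for some closed finitely $\mathcal I_0$-productive med family $F$.*

Call a chain *admissible* if every infinite member of $I_\infty$ has an infinite subset in $I_1$. For a cardinal $\lambda$, consider the statement

> $\mathsf H(\lambda)$: for every nowhere dense $N\subseteq\omega^*=\beta\omega\setminus\omega$ there are $\lambda$ pairwise disjoint open subsets of $\omega^*$, each containing $N$ in its closure.

Whether ZFC proves $\mathsf H(\mathfrak c)$ is a long-standing problem of Hechler [He]; see [Si]. The weaker statement $\mathsf H(\omega)$ holds if $\mathfrak c<\aleph_\omega$. It also holds if $\mathfrak a=\mathfrak c$, hence under MA($\sigma$-centered). We recall why in Section 4.

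Finally, fix a partition $(R_k)_{k<\omega}$ of $\omega$ into infinite sets, and let $\mathcal{ED}=\{A:\limsup_k|A\cap R_k|<\infty\}$.

**Theorem C.**

(i) *Every realized chain is admissible. Under $\mathsf H(\omega)$, a chain is realized if and only if it is admissible.*

(ii) *For each finite $n\ge2$, $\mathsf H(n)$ is equivalent in ZFC to the statement that every admissible chain with $I_n=I_\infty$ is realized.*

(iii) *In ZFC, every chain with $\mathcal{ED}\subseteq I_1$ is realized.*

The necessity in (i) is essentially observed in [S2]. We do not decide $\mathsf H(n)$ in ZFC, and we do not claim that locality is necessary in Theorem B.

Our method is to place all the uncaught tuples in advance on the branches of one binary tree, and then to build $F$ around them. Section 3 does this by adapting Raghavan's recursion [R]. Section 5 does it with the Horowitz–Shelah idea of overwriting codes on almost disjoint sets, using several codes per requirement as in [S2].

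## 2. Placing the witnesses

We identify partial functions with their graphs. We write $p\perp P$ if $p\cap q$ is finite for every $q\in P$, and $F\perp P$ if $f\perp P$ for every $f\in F$. Pseudointersections are always infinite.

For $v\in\omega$ let $\hat v\in2^\omega$ be its sequence of binary digits, least significant first. For $h\in\omega^\omega$ put $\hat h(l)=\widehat{h(l)}$. For $x\in2^\omega$ define
$$e_x(k)=\sum_{i<k}x(i)2^i<2^k .$$
Then $\hat e_x(k)\to x$, so the functions $e_x$ are pairwise eventually different. More generally,
$$\text{if $\hat h\to x$ along an infinite set $C$ and $y\neq x$, then $C\cap E(h,e_y)$ is finite.}\tag{$*$}$$

A *colouring* is a sequence $(K_r)_{r<\omega}$ of pairwise disjoint, possibly empty subfamilies of $[\omega]^\omega$ such that each $K_r$ is closed under infinite subsets and every infinite set has a subset in some $K_r$. Sets of different colours have finite intersection.

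Fix a Borel injection $(n,j,A)\mapsto\langle n,j,A\rangle$ from the triples with $j<n<\omega$ and $A\subseteq\omega$ into $\{x\in2^\omega:x(0)=0\}$. Given a chain $(I_n)$, define
$$A(x,r)=\begin{cases}A&\text{if }x=\langle n,j,A\rangle,\ A\in I_n\text{ and }r\equiv j\pmod n,\\ \emptyset&\text{otherwise.}\end{cases}$$
Given also a colouring, define the family of forbidden partial functions
$$P=\{e_x{\restriction}D:\ x\in2^\omega,\ r<\omega,\ D\in K_r,\ D\subseteq A(x,r)\}.$$

**Lemma 1.** *If $F$ is ed and $F\perp P$, then $I_n\subseteq\mathcal I_0(F^n)$ for all $n$.*

*Proof.* Let $A\in I_n$ and put $h_j=e_{\langle n,j,A\rangle}$ for $j<n$. Suppose $A\cap\bigcap_jE(h_j,f_j)$ is infinite, where $f_j\in F$. This set contains some $D\in K_r$, for some $r$. Take $j<n$ with $j\equiv r\pmod n$. Then $h_j{\restriction}D$ belongs to $P$ and is contained in $f_j$, a contradiction. ∎

**Lemma 2.** *Suppose $C\in K_r$, $\hat h\to x$ along $C$, and $C\cap A(x,r)\cap E(h,e_x)=\emptyset$. Then $h{\restriction}C\perp P$.*

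*Proof.* Suppose $C\cap D\cap E(h,e_y)$ is infinite, where $D\in K_{r'}$ and $D\subseteq A(y,r')$. Then $r'=r$, since $C\cap D$ is infinite, and $y=x$ by $(*)$. This contradicts the hypothesis. ∎

**Lemma 3.** *Let $U$ be an ultrafilter disjoint from $I_m$, and let $x_0,\dots,x_{m-1}\in2^\omega$. There is $r\le m$ such that $A(x_i,r)\notin U$ for all $i<m$.*

*Proof.* Suppose $r\le m$ and $A(x_i,r)\in U$. Then $x_i=\langle n,j,A\rangle$ with $A\in I_n\cap U$, so $n>m$. Since $r\equiv j\pmod n$ and $r,j<n$, we get $r=j$. Thus each of the $m$ points $x_i$ excludes at most one of the $m+1$ values of $r$. ∎

## 3. The ZFC construction

**Lemma 4.** *Let $P$ be any family of partial functions contained in $S_*=\{(k,v):v<2^k\}$. There is an ed family $F\perp P$ of total functions such that every infinite partial function $q\perp P$ has infinite intersection with a member of $F$.*

*Proof.* Let $\{g_\alpha:\alpha<\kappa\}\subseteq\omega^\omega$ be a family of least cardinality $\kappa$ such that every infinite partial function has infinite intersection with some $g_\alpha$. Clearly $\kappa$ is infinite. A *slalom* is a set $S\subseteq\omega\times\omega$ whose vertical sections satisfy $|S(k)|\le2^k$. Every function is a slalom, and so is $S_*$.

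*Claim. If $\mathcal S$ is a family of fewer than $\kappa$ slaloms, there is a slalom $T\perp\mathcal S$ with $|T(k)|=2^k$ for all $k$.*

Let $W_k$ be the set of partial functions from $\omega$ to $\omega$ of size $2^{k+1}$. For each $k$, partition $\omega$ into sets $V_{k,w}$ ($w\in W_k$) of size $2^k$.

Fix $S\in\mathcal S$ and consider the pairs $(k,w)$ with $V_{k,w}\cap S(k)\ne\emptyset$. For each $k$, fewer than $2^{k+1}$ of these pairs have first coordinate at most $k$. Treating the pairs in order of their first coordinates, we can therefore choose pairwise distinct points $d(k,w)\in\operatorname{dom}w$. Let $g_S\in\omega^\omega$ agree with $w$ at $d(k,w)$ for each such pair.

By minimality of $\kappa$, there is an infinite partial function $q\perp\{g_S:S\in\mathcal S\}$. Choose $w_k\in W_k$ with $w_k\subseteq q$, and put $T(k)=V_{k,w_k}$. Distinct $k$ with $T(k)\cap S(k)\neq\emptyset$ give distinct points of $q\cap g_S$. So there are only finitely many such $k$, which proves the claim.

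Such a $T$ contains $\mathfrak c$ pairwise eventually different total functions: for $x\in2^\omega$, send $k$ to the element of $T(k)$ with index $e_x(k)$.

We now define slaloms $T_\alpha$ and families $F_\alpha$ of functions contained in $g_\alpha\cup T_\alpha$, by recursion on $\alpha<\kappa$. Use the claim to choose
$$T_\alpha\perp\{S_*\}\cup\{g_\beta:\beta\le\alpha\}\cup\{T_\beta:\beta<\alpha\}.$$
Put $F_{<\alpha}=\bigcup_{\beta<\alpha}F_\beta$. Let $\mathcal D_\alpha$ be maximal among almost disjoint families of infinite sets $D$ satisfying $g_\alpha{\restriction}D\perp P\cup F_{<\alpha}$. It may be finite or empty. Choose pairwise eventually different total functions $u_D\subseteq T_\alpha$ for $D\in\mathcal D_\alpha$, and set
$$F_\alpha=\{(g_\alpha{\restriction}D)\cup(u_D{\restriction}(\omega\setminus D)):D\in\mathcal D_\alpha\}.$$

We have $T_\alpha\perp P\cup F_{<\alpha}$, so $F_\alpha\perp P\cup F_{<\alpha}$. The family $F_\alpha$ is ed, because $\mathcal D_\alpha$ is almost disjoint, the $u_D$ are eventually different, and $T_\alpha\cap g_\alpha$ is finite. Hence $F=\bigcup_\alpha F_\alpha$ is ed and $F\perp P$.

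Let $q\perp P$ be an infinite partial function. Choose $\alpha$ such that $C=\operatorname{dom}(q\cap g_\alpha)$ is infinite. If $q\perp F_{<\alpha}$, then by maximality $C$ has infinite intersection with some $D\in\mathcal D_\alpha$. So $q$ has infinite intersection with a member of $F_{<\alpha}\cup F_\alpha$. ∎

**Proposition 5.** *A chain is realized provided some colouring satisfies the following condition.*

$(\dagger)$ *For all $m\geq 1$ and $r\le m$, every decreasing sequence of sets in $I_\infty\setminus I_m$ has a pseudointersection in $K_r$.*

*Proof.* Form $P$ as in Section 2 and take $F$ from Lemma 4. By Lemma 1, it suffices to show that $F$ catches every tuple $(h_i)_{i<m}$ on every $B\notin I_m$.

Choose an ultrafilter $U\ni B$ disjoint from $I_m$. Let $x_i=\lim_U\hat h_i$, and put
$$B_k=\{l\in B:\hat h_i(l){\restriction}k=x_i{\restriction}k\text{ for all }i<m\}\in U.$$
We find $r$ and a pseudointersection $C\subseteq B$ of $(B_k)$ such that $C\in K_r$ and $C\cap A(x_i,r)=\emptyset$ for all $i<m$.

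*Case 1: $U\cap I_\infty=\emptyset$.* The set $Z=\bigcup_{i<m}\bigcup_{r<\omega}A(x_i,r)$ is a union of at most $m$ members of $I_\infty$, so $Z\notin U$. Take a pseudointersection of $(B_k\setminus Z)_k$ inside $B\setminus Z$, and shrink it to a member of some $K_r$.

*Case 2: there is $W\in U\cap I_\infty$.* Take $r\le m$ from Lemma 3 and put $Z=\bigcup_{i<m}A(x_i,r)$. The sets $(B_k\cap W)\setminus Z$ belong to $U\cap I_\infty\subseteq I_\infty\setminus I_m$. Apply $(\dagger)$ and discard finitely many points.

In both cases $\hat h_i\to x_i$ along $C$. Lemma 2 gives $h_i{\restriction}C\perp P$ for every $i<m$. Using the property of $F$ successively for $i=0,\dots,m-1$, we obtain $f_i\in F$ and infinite sets $C=C_0\supseteq\dots\supseteq C_m$ with $C_{i+1}=C_i\cap E(h_i,f_i)$. So the tuple is caught on $B$. ∎

**Proof of Theorem A.** For a constant chain, $I_\infty\setminus I_m$ is empty. Thus $(\dagger)$ holds for any colouring, for instance the one with $K_0=[\omega]^\omega$. ∎

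## 4. Arbitrary chains

For $\lambda\le\omega$, call an ideal $J$ *$\lambda$-colourable* if there is a colouring such that every $B\notin J$ has a subset in $K_r$ for each $r<\lambda$. The requirement that every infinite set have a coloured subset costs nothing here: we can add to $K_0$ all infinite sets with no subset in any $K_r$.

By Stone duality, **$\mathsf H(\lambda)$ says exactly that every tall ideal is $\lambda$-colourable.** Indeed, the closed nowhere dense subsets of $\omega^*$ are the sets $N_J=\{U:U\cap J=\emptyset\}$ with $J$ tall. The basic clopen set $B^*$ meets $N_J$ iff $B\notin J$. Disjoint open sets $O_r$ give families $K_r=\{C\in[\omega]^\omega:C^*\subseteq O_r\}$. Conversely, a colouring gives disjoint open sets $O_r=\bigcup_{C\in K_r}C^*$.

We will use a standard observation.

**Lemma 6.** *Suppose $\mathcal D$ is an almost disjoint family and every $B\notin J$ has infinite intersection with $\mathfrak c$ members of $\mathcal D$. Then $J$ is $\omega$-colourable.*

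*Proof.* In a recursion of length at most $\mathfrak c$, choose pairwise distinct $D_{B,r}\in\mathcal D$, for $B\notin J$ and $r<\omega$, with $B\cap D_{B,r}$ infinite. Put $K_r=\bigcup_{B\notin J}[D_{B,r}]^\omega$ and enlarge $K_0$ as above. ∎

Let $J$ be tall. If $\mathfrak a=\mathfrak c$, Lemma 6 applies to any maximal almost disjoint family $\mathcal D\subseteq J$. If $\mathfrak c<\aleph_\omega$, Shelah [Sh] proved that there is a maximal almost disjoint family $\mathcal D\subseteq J$ such that every set outside the ideal generated by $\mathcal D$ almost contains $\mathfrak c$ members of $\mathcal D$. So either assumption implies $\mathsf H(\omega)$.

**Proof of Theorem C.**

*Necessity of admissibility.* Suppose $A$ is infinite and has no infinite subset in $\mathcal I_0(F)$. Then $F$ catches any tuple on $A$, by catching one coordinate at a time on successively smaller infinite sets. Hence $A\notin\mathcal I_0(F^n)$ for every $n$.

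*Realizing admissible chains.* Let $(I_n)$ be admissible. Consider the infinite sets that either belong to $I_1$ or have no infinite subset in $I_1$. Let $\mathcal A$ be maximal among almost disjoint families of such sets. Every infinite set has infinite intersection with a member of $\mathcal A$. So the ideal $J$ generated by $\mathcal A\cup\mathrm{Fin}$ is tall.

We have $I_\infty\cap J\subseteq I_1$. Indeed, a set $B\in I_\infty\cap J$ is almost covered by finitely many members of $\mathcal A$. By admissibility, those members that are not in $I_1$ have finite intersection with $B$.

Next, every decreasing sequence of sets $B_k\notin J$ has a pseudointersection outside $J$. This is well known (compare [M]), and we recall the argument. Given $a_0,\dots,a_{l-1}\in\mathcal A$, choose a pseudointersection $C_l$ of $(B_k)_k$ with $C_l\subseteq B_l\setminus\bigcup_{j<l}a_j$. Shrink it so that $C_l\subseteq a_l$ for some $a_l\in\mathcal A$. Then $\bigcup_lC_l$ is a pseudointersection of $(B_k)$. It has infinite intersection with each of the distinct sets $a_l$, so it is not in $J$.

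Consequently, if $J$ is $\lambda$-colourable, every decreasing sequence in $I_\infty\setminus I_1$ has a pseudointersection of each colour $r<\lambda$. Under $\mathsf H(\omega)$ this gives $(\dagger)$, and (i) follows from Proposition 5. If $I_n=I_\infty$, then $(\dagger)$ is vacuous for $m\ge n$ and involves only colours $r<n$. So $\mathsf H(n)$ suffices for such chains.

*The converse in (ii).* Let $J$ be a proper tall ideal. The chain with $I_1=\dots=I_{n-1}=J$ and $I_n=\mathcal P(\omega)$ is admissible. Suppose $F$ realizes it, and let $(h_i)_{i<n}$ be a tuple not caught on $\omega$. For $r<n$, let $K_r$ consist of the infinite sets $C$ such that
$$\text{for each }i<n\text{ with }i\ne r\text{ there is }f\in F\text{ with }C\subseteq E(h_i,f).$$
These families are closed under infinite subsets. They are pairwise disjoint, since a set in two of them would show that the whole tuple is caught. Every $B\notin J=\mathcal I_0(F^{n-1})$ has a subset in each $K_r$, since $(h_i)_{i\ne r}$ is caught on $B$. Thus $J$ is $n$-colourable. The improper ideal is trivially $n$-colourable, so $\mathsf H(n)$ holds.

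*Part (iii).* Balcar and Vojtáš [BV] proved in ZFC that there is an almost disjoint family $\mathcal D$ of infinite sets such that every $B\notin\mathcal{ED}$ contains a member of $\mathcal D$.

Given a decreasing sequence of sets $B_k\notin\mathcal{ED}$, choose $b_k\subseteq B_k\cap R_{j_k}$ with $|b_k|=k$ and $j_0<j_1<\cdots$. For each infinite $M\subseteq\omega$, the set $\bigcup_{k\in M}b_k$ is a pseudointersection of $(B_k)$ outside $\mathcal{ED}$.

Apply this to a constant sequence, with $M$ ranging over an almost disjoint family of size $\mathfrak c$. It follows that every $B\notin\mathcal{ED}$ contains $\mathfrak c$ members of $\mathcal D$. By Lemma 6, $\mathcal{ED}$ is $\omega$-colourable. Every decreasing sequence of sets outside $\mathcal{ED}$ therefore has pseudointersections of all colours. So $(\dagger)$ holds whenever $\mathcal{ED}\subseteq I_1$. ∎

## 5. Closed families

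We use two classical facts [K, 15.1–15.2 and 13.7]. A Borel injection between standard Borel spaces has Borel range and Borel inverse. Every Borel subset of a Polish space is a continuous injective image of a closed subset of $\omega^\omega$.

**Proof of Theorem B.** Let $(I_n)$ be a chain of Borel $\varphi$-local ideals. The map $(x,r)\mapsto A(x,r)$ of Section 2 is then Borel.

**Step 1: requirements and the colouring.** A *requirement* is a tuple $\rho=(m,B,\vec h,s,r)$, where $m\ge1$, $B\subseteq\omega$, $\vec h\in(\omega^\omega)^m$, $s\in2^{<\omega}$, $r\le m$, and
$$B\cap X_t\notin I_m\quad\text{for all }t\supseteq s.$$
The requirements form a standard Borel space.

Recursively choose pairwise disjoint nowhere dense Cantor sets $Q_s\subseteq[s]$ for $s\in2^{<\omega}$. Fix a Borel injection $\rho\mapsto z(\rho)$ with $z(m,B,\vec h,s,r)\in Q_s$. Give the point $z(m,B,\vec h,s,r)$ colour $r$, and give all points outside the range of $z$ colour $0$.

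Let $K_r$ consist of the infinite sets along which $\varphi$ converges to a point of colour $r$. By compactness of $2^\omega$, this is a colouring. Let $P$ be the associated forbidden family.

**Step 2: supports.** Fix a requirement $\rho=(m,B,\vec h,s,r)$ and put $z=z(\rho)$. For an $m$-tuple $\vec t$ of binary strings of a common length $k$, let
$$B(\vec t\,)=\{l\in B\cap X_{z\restriction k}:\hat h_i(l){\restriction}k=t_i\text{ for all }i<m\}.$$
The tuples with $B(\vec t\,)\notin I_m$ form a finitely branching tree. It has a node on every level, because $z\in[s]$ implies $B\cap X_{z\restriction k}\notin I_m$ for all $k$. Let $(x_i)_{i<m}$ be its leftmost branch. Put
$$B_k=B\big((x_i{\restriction}k)_{i<m}\big),\qquad Z=B\cap\bigcup_{i<m}\big(A(x_i,r)\cap E(h_i,e_{x_i})\big).$$
Call $\rho$ *active* if $Z\in I_m$.

If $\rho$ is active, each $B_k\setminus Z$ is infinite. Choose $l_0<l_1<\cdots$ with $l_k\in B_k\setminus Z$, always taking the least possible number. Partition $\{l_k:k<\omega\}$ according to membership in the finitely many sets $E(h_i,h_j)$ and $E(h_i,e_{x_i})$, for $i,j<m$. Let $C_\rho$ be the infinite cell with least minimum. It has the following properties.

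- **(S1)** $C_\rho\subseteq B$, and $\varphi\to z(\rho)$ along $C_\rho$. Hence $C_\rho\in K_r$, and $C_\rho\cap C_{\rho'}$ is finite for distinct active $\rho,\rho'$.
- **(S2)** $\hat h_i\to x_i$ along $C_\rho$. Since $C_\rho\cap Z=\emptyset$, Lemma 2 gives $h_i{\restriction}C_\rho\perp P$.
- **(S3)** Each of the sets $E(h_i,h_j)$ and $E(h_i,e_{x_i})$ either contains $C_\rho$ or is disjoint from it.

The tree depends on $\rho$ in a Borel way, because the ideals are Borel. So does its leftmost branch, because a node of a finitely branching tree lies on a branch iff it has extensions on all higher levels. Thus the set of active requirements and the map $\rho\mapsto C_\rho$ are Borel.

**Step 3: there are enough active requirements.** We claim that for every $B\notin I_m$ and every $\vec h\in(\omega^\omega)^m$ there is an active requirement $(m,B',\vec h,s,r)$ with $B'\subseteq B$.

Treat $i=0,\dots,m-1$ in turn. If some $y\in2^\omega$ satisfies $B\cap E(h_i,e_y)\notin I_m$, let $y_i$ be such a point and replace $B$ by $B\cap E(h_i,e_{y_i})$. Otherwise choose $y_i$ arbitrarily. The resulting set $B$ is not in $I_m$. Since the $e_x$ are eventually different,
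$$B\cap E(h_i,e_x)\in I_m\quad\text{whenever }i<m\text{ and }x\ne y_i .$$

Apply Lemma 3 to the points $y_i$ and an ultrafilter containing $B$ and disjoint from $I_m$. We get $r\le m$ such that
$$B'=B\setminus\bigcup_{i<m}A(y_i,r)\notin I_m.$$
Now $B'\cap A(x,r)\cap E(h_i,e_x)\in I_m$ for every $i<m$ and *every* $x\in2^\omega$. By locality there is $s$ such that $(m,B',\vec h,s,r)$ is a requirement. It is active whichever branch Step 2 selects.

**Step 4: a Borel family realizing the chain.** Let $Y=\{y\in2^\omega:y(0)=1\}$. Every member of $P$ is contained in some $e_x$ with $x(0)=0$, so $e_y\perp P$ for $y\in Y$. Fix a Borel injection $(\rho,k)\mapsto y(\rho,k)\in Y$, defined for active $\rho$ and $k<\omega$.

Let $\rho$ be active, with $h_i$ and $x_i$ as in Step 2. Call $i<m$ *old* if $x_i\in Y$ and $C_\rho\subseteq E(h_i,e_{x_i})$, and *new* otherwise. The *patches* of $\rho$ are the distinct partial functions $h_i{\restriction}C_\rho$ with $i$ new, listed in order of first occurrence. They satisfy the following.

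- Every patch is $\perp P$, by (S2).
- Every patch is $\perp\{e_y:y\in Y\}$. For $y\ne x_i$ this follows from $(*)$. For $y=x_i$ it follows from (S3) and the fact that $i$ is new.
- Distinct patches of one requirement are disjoint, by (S3). Patches of different requirements have finite intersection, by (S1).

Assign the patches of $\rho$ injectively, in order, to the first points of the sequence $y(\rho,0),y(\rho,1),\dots$ that are not among $x_0,\dots,x_{m-1}$. For $y\in Y$, let $p_y$ be the patch assigned to $y$, or $\emptyset$ if there is none. Define
$$f_y=p_y\cup\big(e_y{\restriction}(\omega\setminus\operatorname{dom}p_y)\big),\qquad F=\{f_y:y\in Y\}.$$
Since $f_y\subseteq e_y\cup p_y$, the three properties above show that $f_y\cap f_{y'}$ is finite for $y\ne y'$, and that $F\perp P$. The map $y\mapsto f_y$ is Borel and injective, so $F$ is a Borel ed family. By Lemma 1, $I_m\subseteq\mathcal I_0(F^m)$ for all $m$.

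For the reverse inclusion, let $B\notin I_m$ and $\vec h\in(\omega^\omega)^m$, and take an active $\rho$ as in Step 3. If $i$ is new, then $h_i{\restriction}C_\rho$ is a patch, so it is contained in a member of $F$. If $i$ is old, then $p_{x_i}$ is empty or is a patch of another requirement, because the assignment for $\rho$ avoided $x_i$. By (S1), $f_{x_i}$ then agrees with $e_{x_i}$, and hence with $h_i$, on all but finitely many points of $C_\rho$.

Thus $F$ catches $\vec h$ on $C_\rho\subseteq B$. So $F$ realizes the chain.

**Step 5: a closed family with the same chain.** We adapt the coding of [Sc, S2], placing the code on a set in $I_1$.

Let $D=\{d_0<d_1<\cdots\}$ be an infinite set along which $\varphi$ converges. Every $s$ has an extension $t$ with $D\cap X_t$ finite, so $D\in I_1$ by locality.

Take a closed set $Q\subseteq\omega^\omega$, a continuous bijection $\pi:Q\to F$, and an injection $\nu:\omega^{<\omega}\to\omega\setminus\{0\}$. For $c\in Q$ define
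$$g_c(d_k)=\nu(c{\restriction}k),\qquad g_c(l)=\pi(c)(l)\quad(l\notin D).$$
The family $G=\{g_c:c\in Q\}$ is ed. To see that it is closed, suppose $g_{c_j}\to g$. For each $k$, the sequence $(c_j{\restriction}k)_j$ is eventually constant. So $c_j\to c$ for some $c\in Q$, and $g=g_c$ by continuity.

The zero function witnesses $D\in\mathcal I_0(G)$. Thus the ideals $\mathcal I_0(G^n)$ and $\mathcal I_0(F^n)$ both contain $D$. They also contain the same subsets of $\omega\setminus D$, because $F$ and $G$ have the same restrictions to that set. Hence they are equal for every $n$. ∎

**Proof of the Corollary.**

(a) Apply Theorem B to the constant chain $\mathrm{NWD}$.

(b) Apply it to the chain with $I_1=\dots=I_n=\mathrm{NWD}$ and $I_{n+1}=\mathcal P(\omega)$.

(c) Identify $\omega$ with $\omega\times\omega$. By definition, $A\in\mathrm{NWD}\otimes J$ iff
$$\{k:\{l:(k,l)\in A\}\notin J\}\in\mathrm{NWD}.$$
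This ideal is Borel when $J$ is. It is local for the map $(k,l)\mapsto\varphi(k)$, where $\varphi$ is the enumeration defining $\mathrm{NWD}$. So Theorem B applies.

Moreover, $\omega\times A\in\mathrm{NWD}\otimes J$ iff $A\in J$. The product therefore preserves properness and strict inclusions. Given a set $S$ of positive integers, let $J_n$ be generated by $\mathrm{Fin}$ and $\{R_k:k\in S,\ k<n\}$. These ideals are proper and Borel, and $J_n\ne J_{n+1}$ iff $n\in S$.

(d) Let $J$ be a proper Borel ideal. By the Jalali-Naini–Talagrand theorem [T], there is a finite-to-one $u:\omega\to\omega$ such that $u^{-1}[M]\notin J$ for every infinite $M$. Put $\varphi=\hat u$. Then $X_t\notin J$ for all $t$. Define
$$I=\{A:\forall s\ \exists t\supseteq s\ \ A\cap X_t\in J\}.$$
This is a proper Borel ideal containing $J$. If $A\notin I$, there is $s$ such that $A\cap X_t\notin J$ for all $t\supseteq s$. Each such $t$ then witnesses $A\cap X_t\notin I$. So $I$ is $\varphi$-local, and Theorem B applies to the constant chain $I$. ∎

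## References

[BV] B. Balcar and P. Vojtáš, *Almost disjoint refinement of families of subsets of N*, Proc. Amer. Math. Soc. 79 (1980), 465–470.

[He] S. H. Hechler, *Generalizations of almost-disjointness, c-sets, and the Baire number of βN−N*, General Topology Appl. 8 (1978), 93–110.

[HS] H. Horowitz and S. Shelah, *A Borel maximal eventually different family*, Ann. Pure Appl. Logic 175 (2024), 103334.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[M] A. R. D. Mathias, *Happy families*, Ann. Math. Logic 12 (1977), 59–111.

[R] D. Raghavan, *There is a Van Douwen MAD family*, Trans. Amer. Math. Soc. 362 (2010), 5879–5891.

[S1] L. Schembecker, *Van Douwen and many non Van Douwen families*, arXiv:2505.04462.

[S2] L. Schembecker, *Productivity of maximal eventually different families*, arXiv:2606.18137.

[Sc] D. Schrittesser, *On Horowitz and Shelah's Borel maximal eventually different family*, arXiv:1703.01806; and *Compactness of maximal eventually different families*, Bull. London Math. Soc. 50 (2018), 340–348.

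[Sh] S. Shelah, *MAD saturated families and SANE player*, Canad. J. Math. 63 (2011); arXiv:0904.0816.

[Si] P. Simon, *A note on almost disjoint refinement*, Acta Univ. Carolin. Math. Phys. 37 (1996), no. 2, 89–99.

[T] M. Talagrand, *Compacts de fonctions mesurables et filtres non mesurables*, Studia Math. 67 (1980), 13–43.
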